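\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\FF{{\cal F}}
\newcommand\CC{{\cal C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The dimension of the space of configuration counts in designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hor\'ak, Phillips, Wallis and Yucas proved in 1997 that the number of copies of any $m$-block configuration in a Steiner triple system of a given order is a linear function of the counts of the configurations with at most $m$ blocks and no point of degree one. They conjectured that these configurations, together with a constant one, form a basis. We prove the conjecture, and we determine the dimension of the space of configuration counts in $t$-$(v,k,\lambda)$ designs for all $k>t\ge 2$, all $\lambda$ and all large admissible $v$. We also show that the counts of the connected members of the basis are algebraically independent and can be prescribed arbitrarily modulo any fixed integer.
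\end{abstract}

\section{Introduction}
\label{sec:intro}

The numbers of small substructures of a large combinatorial object are tied together by many identities, and it is natural to ask how many of these numbers are free. For graphs, Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} showed that the densities of non-trivial connected graphs are independent and determine all other densities. This paper answers the same question for designs, whose regularity creates many additional identities.

Fix integers $k>t\ge 2$ and $\lambda\ge 1$. A \emph{configuration} is a finite set of $k$-element sets, called \emph{blocks}, such that every $t$ points lie in at most $\lambda$ common blocks. A \emph{design of order $v$} is a configuration on $v$ points in which every $t$ points lie in exactly $\lambda$ common blocks. Steiner triple systems are the designs with $(t,k,\lambda)=(2,3,1)$. An order is \emph{admissible} if it satisfies the standard divisibility conditions (see Subsection~\ref{subsec:dec}). We write $N(C,D)$ for the number of subsets of $D$ isomorphic to $C$.

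A block of a configuration is \emph{loose} if at most $t$ of its points lie in other blocks, and a configuration is \emph{full} if it has no loose block. For triple systems, this says that every point lies in at least two blocks. Let $\FF_m$ be the set of full configurations with at most $m$ blocks, up to isomorphism. It includes the empty configuration, whose count is always one. The following was proved for Steiner triple systems by Hor\'ak, Phillips, Wallis and Yucas, and extended to all designs by Beezer.

\begin{theorem}[\cite{HorPWY97,Bee01}]
\label{thm:known}
For every configuration $C$ with at most $m$ blocks, there are polynomials $p_F\in\QQ[v]$, $F\in\FF_m$, such that every design $D$ of order $v$ satisfies
\[N(C,D)=\sum_{F\in\FF_m}p_F(v)\,N(F,D).\]
\end{theorem}

Hor\'ak, Phillips, Wallis and Yucas~\cite{HorPWY97} conjectured that, for Steiner triple systems, this generating set is a basis, i.e., none of its members can be omitted. The case $m=4$, where the only non-empty full configuration is the Pasch configuration, is due to Grannell, Griggs and Mendelsohn~\cite{GraGM95}. The cases $m=5,6,7$ were settled in~\cite{DanMGG96,HorPWY97,Url00}; see~\cite{Col09,HeiO22} for further work. To our knowledge, the conjecture has been confirmed only for small values of $m$. We prove it for every $m$ and for designs with arbitrary parameters.

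\begin{theorem}
\label{thm:basis}
For every $m\ge 1$, there is $v_0$ such that the following holds for every admissible $v\ge v_0$. As functions on the designs of order $v$, the counts $N(F,\cdot)$ with $F\in\FF_m$ form a basis of the space spanned by the counts of all configurations with at most $m$ blocks. For Steiner triple systems, one can take $v_0=9m+1$.
\end{theorem}

If a design $D$ has $b\ge m$ blocks and $C$ has $r\le m$ blocks, then $\binom{b-r}{m-r}N(C,D)$ is the sum of $N(C,C')N(C',D)$ over all $m$-block configurations $C'$. So the counts of the configurations with exactly $m$ blocks span the same space. Hence, the vectors of $m$-block configuration counts of designs of a large admissible order span an affine space whose dimension is the number of non-empty full configurations with at most $m$ blocks.

There are also non-linear relations, which express the count of a disconnected configuration through the counts of connected ones. Our second result shows that no further polynomial relations exist, and that there are no modular restrictions either. Let $\CC_m$ be the set of the connected non-empty members of $\FF_m$.

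\begin{theorem}
\label{thm:free}
The following holds for every $m\ge 1$.
\begin{enumerate}
\item[(a)] The count of every configuration with at most $m$ blocks in a design $D$ of order $v$ is a polynomial in $v$ and the numbers $N(C,D)$, $C\in\CC_m$.
\item[(b)] For every $M\ge 2$, every sufficiently large admissible $v$ and every $x\in\ZZ^{\CC_m}$, there is a design $D$ of order $v$ with $N(C,D)\equiv x_C \pmod M$ for all $C\in\CC_m$.
\item[(c)] A non-zero rational polynomial in $v$ and the numbers $N(C,D)$, $C\in\CC_m$, vanishes on all designs of order $v$ for only finitely many admissible $v$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects notation and the existence results that we use. Section~\ref{sec:upper} derives the relations between configuration counts. In Section~\ref{sec:lower}, we build designs in which each block of a prescribed configuration can be switched off independently. An alternating sum over the switches then singles out that configuration among all full configurations of at most the same size, whatever the rest of the design is. This gives the independence statements.

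\section{Preliminaries}
\label{sec:prelim}

The parameters $t$, $k$ and $\lambda$ remain fixed, and all thresholds may depend on them. We write $[n]=\{1,\ldots,n\}$.

\subsection{Configurations}

For a configuration $C$, let $|C|$ be the number of its blocks and $V(C)$ their union. A non-empty configuration is \emph{connected} if its blocks cannot be split into two non-empty sets with no point in common. Every configuration is a point-disjoint union of connected \emph{components}, and it is full if and only if all its components are full.

We write $C<C'$ if $|C|<|C'|$, or if $|C|=|C'|$ and $|V(C)|<|V(C')|$. This is a strict partial order on isomorphism types, and each type has finitely many predecessors.

\subsection{Existence of designs}
\label{subsec:dec}

A \emph{$t$-graph} is a finite set of $t$-element sets, called edges, and $K(V)$ is the $t$-graph of all $t$-element subsets of $V$. A \emph{$\mu$-decomposition} of a $t$-graph $G$ is a set of (distinct) blocks that covers every edge of $G$ exactly $\mu$ times and covers no other $t$-element set. Let $\deg_G(S)$ be the number of edges of $G$ containing $S$. We say that $G$ is \emph{$\mu$-divisible} if
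\[\binom{k-|S|}{t-|S|}\quad\mbox{divides}\quad\mu\deg_G(S)\]
for every set $S$ with $|S|<t$. By double counting, a $t$-graph with a $\mu$-decomposition is $\mu$-divisible. If $H\subseteq G$ and both are $\mu$-divisible, then so is $G\setminus H$.

An integer $v\ge k$ is \emph{$\mu$-admissible} if $K([v])$ is $\mu$-divisible, and \emph{admissible} if it is $\lambda$-admissible. Every $v\ge k$ with $v\equiv k\pmod{k!}$ is $1$-admissible, because $k-j$ then divides $v-j$ for $0\le j<t$.

The existence of designs was proved by Keevash~\cite{Kee14}. We use the following special case of the theorem of Glock, K\"uhn, Lo and Osthus on decompositions of typical hypergraphs.

\begin{proposition}[\cite{GloKLO23}]
\label{prop:exist}
Let $H$ be a $t$-graph and $\mu\ge 1$. If $V$ is a sufficiently large set containing all points of $H$, and $K(V)\setminus H$ is $\mu$-divisible, then $K(V)\setminus H$ has a $\mu$-decomposition.
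\end{proposition}

The explicit bound for triple systems comes from a theorem of Bryant and Horsley.

\begin{proposition}[\cite{BryH09}]
\label{prop:sts}
Every partial Steiner triple system on $u$ points is contained in a Steiner triple system of order $v$ whenever $v\ge 2u+1$ and $v\equiv 1,3\pmod 6$.
\end{proposition}

\subsection{Trades}

A \emph{trade} is a pair of disjoint sets of blocks that cover the same $t$-element sets equally often. The construction below is standard; a similar one serves to exchange cliques in~\cite{Kee24}.

\begin{proposition}
\label{prop:trade}
For every block $B$, there are a finite set $Z$ disjoint from $B$ and pairwise disjoint sets $T_0,\ldots,T_\lambda$ of blocks on the points $B\cup Z$ such that
\begin{itemize}
\item the sets $T_0,\ldots,T_\lambda$ cover the same $t$-element sets, and none of them covers a $t$-element set twice, and
\item $B\in T_0$, and every other block of $T_0\cup\cdots\cup T_\lambda$ meets $B$ in at most $t$ points.
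\end{itemize}
For Steiner triple systems, one can take $|Z|=3$.
\end{proposition}

\begin{proof}
Take a prime $p>\max\{k,\lambda\}$. Identify $B$ with $[k]\times\{0\}$ and let $Z=[k]\times(\ZZ_p\setminus\{0\})$. Let $T_c$ consist of the blocks $\{(i,f(i)):i\in[k]\}$, where $f$ ranges over the polynomials over $\ZZ_p$ of degree at most $t$ whose coefficient at $x^t$ is $c$. By interpolation, $T_c$ covers each $t$-element set with distinct first coordinates exactly once, and it covers no other. Distinct polynomials of degree at most $t$ agree in at most $t<k$ points, which gives the remaining claims.

For triple systems, let $B=\{x,y,z\}$ and $Z=\{x',y',z'\}$, and take
\[T_0=\{xyz,\,xy'z',\,x'yz',\,x'y'z\},\qquad T_1=\{x'yz,\,xy'z,\,xyz',\,x'y'z'\}.\qedhere\]
\end{proof}

Since $k>t$, every block of $T_0\cup\cdots\cup T_\lambda$ other than $B$ contains a point of $Z$.

\section{Upper bound on the dimension}
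\label{sec:upper}

This section contains two families of relations. The first removes a loose block. It is the argument behind Theorem~\ref{thm:known}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
We use induction along the order $<$. There is nothing to prove if $C$ is full. Otherwise, let $B$ be a loose block of $C$, and put $C_0=C\setminus\{B\}$, $S=B\cap V(C_0)$ and $s=|S|\le t$. Given a design $D$ of order $v$, we count the pairs $(\varphi,A)$ such that $\varphi:V(C_0)\to V(D)$ is an injection mapping blocks to blocks, and $A$ is a block of $D$ containing $\varphi(S)$.

Every $s$ points of $D$ lie in exactly $\lambda\binom{v-s}{t-s}/\binom{k-s}{t-s}$ common blocks. On the other hand, the number of pairs with $\varphi(C_0)\cup\{A\}$ equal to a given $X\subseteq D$ depends only on the isomorphism type of $X$; denote it by $\beta_X$. Thus
\begin{equation}
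\lambda\,\frac{\binom{v-s}{t-s}}{\binom{k-s}{t-s}}\;|\Aut(C_0)|\;N(C_0,D)=\sum_X\beta_X\,N(X,D).
\label{eq:loose}
\end{equation}
If $\beta_X\neq 0$, then $X$ has at most $|C|$ blocks and at most $|V(C_0)|+k-s=|V(C)|$ points. It has exactly $|V(C)|$ points only if $A$ meets the image of $\varphi$ exactly in $\varphi(S)$, and then $X\cong C$. As $\beta_C>0$, the identity \eqref{eq:loose} expresses $N(C,D)$ through the counts of configurations preceding $C$, with coefficients in $\QQ[v]$.
\end{proof}

The second family handles disconnected configurations. If a full configuration $F$ has $a_C$ components isomorphic to $C$ for each connected $C$, define
\[N^*(F,D)=\prod_C\binom{N(C,D)}{a_C}.\]

\begin{lemma}
\label{lm:product}
For every full configuration $F$, there are integers $\alpha_X$, indexed by the full configurations $X<F$, such that every design $D$ satisfies
\[N^*(F,D)=N(F,D)+\sum_{X}\alpha_X\,N(X,D).\]
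\end{lemma}

\begin{proof}
The left side counts the ways to choose, for each $C$, a set of $a_C$ copies of $C$ in $D$. Group these choices by the union $X$ of the chosen copies. The number of choices with union $X$ depends only on the isomorphism type of $X$. A union of full configurations is full, and $X$ has at most $|F|$ blocks and at most $|V(F)|$ points. So $X<F$ unless $X$ has exactly $|V(F)|$ points. In that case, the chosen copies are point-disjoint, so $X\cong F$ and they are the components of $X$. Each copy of $F$ therefore arises from exactly one choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(a)]
By Theorem~\ref{thm:known}, it suffices to consider $F\in\FF_m$. The number $N^*(F,D)$ is a polynomial in the counts of members of $\CC_m$, so the claim follows from Lemma~\ref{lm:product} by induction along $<$.
\end{proof}

\section{Lower bound on the dimension}
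\label{sec:lower}

We first embed an arbitrary configuration in a design. Some care is needed when $\lambda>1$, because our designs have no repeated blocks.

\begin{lemma}
\label{lm:embed}
For every configuration $P$ and every sufficiently large admissible $v$, there is a design $D\supseteq P$ of order $v$ such that no block of $D\setminus P$ is a subset of $V(P)$.
\end{lemma}

\begin{proof}
Choose $U\supseteq V(P)$ of $1$-admissible size. For each $e\in K(U)$, add blocks containing $e$ until $e$ is covered $\lambda$ times, where each added block consists of $e$ and its own $k-t$ new points. Let $Q$ be the set of added blocks, and let $H$ be the $t$-graph of the sets that are covered by $Q$ and are not subsets of $U$. Then $P\cup Q$ covers the edges of $K(U)$ exactly $\lambda$ times, the edges of $H$ once, and nothing else. Consequently, $\binom{k-|S|}{t-|S|}$ divides $\lambda\deg_{K(U)}(S)+\deg_H(S)$ whenever $|S|<t$. As $K(U)$ is $1$-divisible, so is $H$.

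Choose a large set $W\supseteq U\cup V(Q)$ of $1$-admissible size, and let $G=K(W)\setminus K(U)$. By Proposition~\ref{prop:exist}, the $t$-graph $G$ has a $1$-decomposition $E$, and $G\setminus H$ has a $1$-decomposition $E'$. The sets $P$, $Q$ and $E'$ are pairwise disjoint. Their union covers the edges of $K(U)$ exactly $\lambda$ times and the edges of $G$ once.

For each $B\in E$, apply Proposition~\ref{prop:trade} with its own set $Z$ of new points, and add the blocks of $(T_0\cup\cdots\cup T_{\lambda-1})\setminus\{B\}$ to $P\cup Q\cup E'$. Each of these blocks meets $Z$, so no block is repeated. They cover the $t$-element subsets of $B$ exactly $\lambda-1$ times. Every other set that they cover meets $Z$ and is covered exactly $\lambda$ times. The result is a $\lambda$-decomposition $P'$ of a $t$-graph $H'\supseteq K(W)$ that does not depend on $v$.

Let $V\supseteq V(P')$ have a large admissible size $v$. Both $K(V)$ and $H'$ are $\lambda$-divisible, so $K(V)\setminus H'$ has a $\lambda$-decomposition by Proposition~\ref{prop:exist}. Its union with $P'$ is a design $D$ of order $v$. Every block of $D\setminus P$ has a point outside $U$.
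\end{proof}

We now describe the designs used in the rest of the paper. Let $F$ be a configuration with blocks $B_1,\ldots,B_r$. Apply Proposition~\ref{prop:trade} to each $B_i$ to get $Z^i$, $T^i_0$ and $T^i_1$, where $Z^1,\ldots,Z^r$ are disjoint from each other and from $V(F)$. Put $T^i=T^i_0\cup T^i_1$. The sets $T^1,\ldots,T^r$ are pairwise disjoint, since every block of $T^i$ other than $B_i$ meets $Z^i$.

\begin{lemma}
\label{lm:switch}
For every sufficiently large admissible $v$, there is a set $R$ of blocks, disjoint from $T^1\cup\cdots\cup T^r$, such that
\[D_I=R\;\cup\;\bigcup_{i\in[r]\setminus I}T^i_0\;\cup\;\bigcup_{i\in I}T^i_1\]
is a design of order $v$ for every $I\subseteq[r]$. For Steiner triple systems, every admissible $v\ge 2(|V(F)|+3r)+1$ is sufficiently large.
\end{lemma}

\begin{proof}
We check that $P=T^1_0\cup\cdots\cup T^r_0$ is a configuration. A $t$-element set meeting $Z^i$ can be covered only by $T^i_0$, hence at most once. A $t$-element subset of $V(F)$ is covered by $T^i_0$ only if it lies in $B_i$, and then only by $B_i$. So it is covered at most $\lambda$ times in total.

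Take $D\supseteq P$ from Lemma~\ref{lm:embed} and let $R=D\setminus P$. All blocks of $T^i$ are subsets of $V(P)$, so $R$ is disjoint from $T^i$. Since $T^i_0$ and $T^i_1$ cover the same sets, every $D_I$ is a design.

For triple systems, $P$ has $|V(F)|+3r$ points, and we take $D$ from Proposition~\ref{prop:sts} instead. A block of $T^i$ contains a pair covered by $P$, so it again cannot belong to $R=D\setminus P$.
\end{proof}

For $J\subseteq[r]$, let $F_J=\{B_i:i\in J\}$. For a function $f$ on designs, define
\[\Delta_Jf=\sum_{I\subseteq J}(-1)^{|I|}f(D_I).\]
The next lemma is the key step. We have no control over $R$, but $R$ does not affect the outcome.

\begin{lemma}
\label{lm:delta}
Let $J\subseteq[r]$, and let $G$ be a full configuration with $|G|\le|J|$. Then $\Delta_JN(G,\cdot)$ equals one if $G\cong F_J$, and zero otherwise.
\end{lemma}

\begin{proof}
Exchanging the order of summation gives
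\[\Delta_JN(G,\cdot)=\sum_X\;\sum_{I\subseteq J,\;X\subseteq D_I}(-1)^{|I|},\]
where $X$ ranges over the copies of $G$ in $R\cup T^1\cup\cdots\cup T^r$. Suppose that $X$ is disjoint from $T^i$ for some $i\in J$. Adding $i$ to $I$ or removing it from $I$ does not affect whether $X\subseteq D_I$, so the inner sum is zero.

Suppose next that $X$ meets $T^i$ for every $i\in J$. Since $|X|\le|J|$, the set $X$ consists of exactly one block $A_i\in T^i$ for each $i\in J$. No block of $X$ other than $A_i$ meets $Z^i$, so the points that $A_i$ shares with other blocks of $X$ lie in $A_i\cap B_i$. If $A_i\neq B_i$, then $|A_i\cap B_i|\le t$ and $A_i$ is loose in $X$, which is impossible because $G$ is full. Hence $X=F_J$.

Finally, for $I\subseteq J$, we have $F_J\subseteq D_I$ if and only if $I=\emptyset$. So $F_J$ contributes one if it is a copy of $G$, and nothing else contributes.
\end{proof}

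\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The functions span the space by Theorem~\ref{thm:known}. Choose $v_0$ so that Lemma~\ref{lm:switch} applies to every $F\in\FF_m$ for all admissible $v\ge v_0$. For triple systems, every $F\in\FF_m$ has at most $3m/2$ points, so $v_0=2(3m/2+3m)+1=9m+1$ suffices.

Suppose that $f=\sum_{G\in\FF_m}c_GN(G,\cdot)$ vanishes on all designs of such an order $v$, and that not all $c_G$ are zero. Among the configurations with a non-zero coefficient, choose $F$ with the largest number $r$ of blocks. Construct the designs $D_I$ for $F$. Lemma~\ref{lm:delta} gives $0=\Delta_{[r]}f=c_F$, a contradiction.
\end{proof}

We turn to Theorem~\ref{thm:free}(b), starting with prime power moduli. Let $F_0$ be the point-disjoint union of one copy of each member of $\CC_m$, and write
\[\Phi(D)=\bigl(N(C,D)\bigr)_{C\in\CC_m}.\]

\begin{lemma}
\label{lm:power}
Let $q$ be a power of a prime $p$, and let $J_0\subseteq[r]$ be such that $F_{J_0}$ is a point-disjoint union of $q-1$ copies of $F_0$. Then the vectors $\Phi(D_I)$, $I\subseteq J_0$, attain all values modulo $q$.
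\end{lemma}

\begin{proof}
Let $d=|\CC_m|$. Let $\cal G$ be the set of the $q^d$ configurations whose components lie in $\CC_m$, with each type occurring at most $q-1$ times. We claim that the functions $I\mapsto N^*(G,D_I)$, $G\in\cal G$, defined on the subsets of $J_0$, are linearly independent modulo $p$.

Suppose that $f=\sum_{G\in\cal G}c_GN^*(G,\cdot)$ vanishes modulo $p$ on these designs, where the $c_G$ are integers not all divisible by $p$. Choose $G_0$ maximal with respect to $<$ among those $G$ with $p\nmid c_G$, and choose $J\subseteq J_0$ with $F_J\cong G_0$. Consider any $G$ with $p\nmid c_G$. By maximality, $|G|\le|G_0|=|J|$, and no $X<G$ is isomorphic to $G_0$. Lemmas~\ref{lm:product} and~\ref{lm:delta} now show that $\Delta_JN^*(G,\cdot)$ is one if $G=G_0$, and zero otherwise. Thus $0\equiv\Delta_Jf\equiv c_{G_0}\pmod p$, a contradiction. This proves the claim.

By Lucas' theorem, for $0\le a<q$ the residue of $\binom{y}{a}$ modulo $p$ depends only on $y$ modulo $q$. So, modulo $p$, our $q^d$ independent functions depend only on $\Phi(D_I)$ modulo $q$. The latter must therefore take all $q^d$ values.
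\end{proof}

To combine different primes, we use Ramsey's theorem to make the influence of $R$ uniform.

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
Let $F$ be the point-disjoint union of $n$ copies of $F_0$, where $n$ is large in terms of $m$ and $M$, and take the designs $D_I$ of order $v$ from Lemma~\ref{lm:switch}. We encode $I$ as a word $I_1\cdots I_n$ whose letters are subsets of $F_0$. The letter $I_j$ records which blocks of the $j$-th copy have their index in $I$.

A copy of a member of $\CC_m$ has at most $m$ blocks, so its presence in $D_I$ depends on at most $m$ of the letters. Therefore
\begin{equation}
\Phi(D_I)=\sum_{S\subseteq[n],\;|S|\le m}\Phi_S\bigl((I_j)_{j\in S}\bigr),
\label{eq:expand}
\end{equation}
where each $\Phi_S$ takes values in $\ZZ^{\CC_m}$ and vanishes whenever one of its arguments is $\emptyset$. Indeed, let $I|S'$ be the word $I$ with all letters outside $S'$ replaced by $\emptyset$, and define $\Phi_S$ as $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\Phi(D_{I|S'})$. This sum is zero if $|S|>m$ or if $I_j=\emptyset$ for some $j\in S$, and \eqref{eq:expand} follows by M\"obius inversion.

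Colour each $S$ with $|S|\le m$ by the function $\Phi_S$ modulo $M$, listing its arguments in increasing order of $j$. The number of colours is bounded independently of $n$ and $v$. By Ramsey's theorem, applied to the sizes $1,\ldots,m$ in turn, we can fix $n$ so that there always is a set $Y\subseteq[n]$ of size $L=m!\,M^2$ on which the colour of $S$ depends only on $|S|$. Denote this colour by $\psi_{|S|}$.

Given a word $w$ of length at most $L$, write $w$ on the first positions of $Y$ and write $\emptyset$ on all other positions of $[n]$. Let $\Psi(w)$ be the resulting value of $\Phi$ modulo $M$. By \eqref{eq:expand}, $\Psi(w)$ is the sum of $\psi_{|u|}(u)$ over all subsequences $u$ of $w$ of length at most $m$, counted with multiplicity. In particular, for letters $a_1,\ldots,a_h$ and non-negative exponents with sum at most $L$,
\begin{equation}
\Psi(a_1^{n_1}\cdots a_h^{n_h})\equiv\sum_{s_1+\cdots+s_h\le m}\psi_{s_1+\cdots+s_h}(a_1^{s_1}\cdots a_h^{s_h})\prod_{j\in[h]}\binom{n_j}{s_j}\pmod M.
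\label{eq:binom}
\end{equation}

For each prime $p$ dividing $M$, let $q_p$ and $Q_p$ be the largest powers of $p$ dividing $M$ and $m!\,M$, respectively. By Lemma~\ref{lm:power}, there is a word $w_p$ of length $q_p-1$ with $\Psi(w_p)\equiv x\pmod{q_p}$. Let $a_1\cdots a_h$ be the concatenation of the words $w_p$, so that $h\le M$. If the letter $a_j$ comes from $w_p$, use the Chinese Remainder Theorem to choose $0\le n_j<m!\,M$ with
\[n_j\equiv 1\pmod{Q_p}\qquad\mbox{and}\qquad n_j\equiv 0\pmod{Q_{p'}}\]
for all other primes $p'$ dividing $M$. The word $w=a_1^{n_1}\cdots a_h^{n_h}$ has length at most $L$.

For $s\le m$, the polynomial $s!\binom{y}{s}$ has integer coefficients, so $\binom{y}{s}$ modulo $q_p$ depends only on $y$ modulo $Q_p$. Hence, modulo $q_p$, we may replace the exponents in \eqref{eq:binom} by one for the letters coming from $w_p$ and by zero for all other letters. This gives $\Psi(w)\equiv\Psi(w_p)\equiv x\pmod{q_p}$ for every $p$ dividing $M$. The design corresponding to $w$ has the required counts modulo $M$.
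\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(c)]
Let $g(v,x)$ be a non-zero rational polynomial, where $x=(x_C)_{C\in\CC_m}$, and fix a prime $p$ larger than its degree. For every large $v$, the polynomial $g(v,\cdot)$ is non-zero. Scale it so that its coefficients are integers with greatest common divisor one. Its reduction modulo $p$ is then a non-zero polynomial of degree less than $p$, so it is non-zero at some $x\in\ZZ_p^{\CC_m}$. If $v$ is admissible and large enough for part (b) with $M=p$, there is a design $D$ of order $v$ with $\Phi(D)\equiv x\pmod p$. For this design, $g(v,\Phi(D))\neq 0$.
\end{proof}

\end{document}
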